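\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\qed}{{\penalty 10000\mbox{$\quad\Box$}}}
\newcommand{\step}[1]{\paragraph{\textmd{\emph{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{One initial datum, two limits: non-convergence of De Giorgi's regularization of the Perona-Malik equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a fixed initial datum for which the solutions of the fourth order regularization of the Perona-Malik equation have no limit as the regularization vanishes. The limit is smooth along one subsequence, and has an edge along another one. The datum is continuous, has compact support and bounded variation, and is smooth outside a compact set of Hausdorff dimension zero. Thus the convergence conjectured by De Giorgi for smooth data is false for continuous data.

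The proof rests on a convergence theorem for well prepared data with finitely many jumps, which identifies the limit also after jumps have disappeared.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020:} 35B25, 35K25, 35K55.
\end{abstract}

\section{Introduction}

In one space dimension, the model of P.~Perona and J.~Malik~\cite{PM} is the equation
\begin{equation}
u_t=\left(\varphi'(u_x)\right)_x,\qquad \varphi(p):=\tfrac12\log(1+p^2).
\label{PM}
\end{equation}
It is forward parabolic where $|u_x|<1$ and backward parabolic where $|u_x|>1$, so that it is not clear what a solution should be (see~\cite{K}). E.~De Giorgi proposed to select one by letting $\ep\to0^+$ in
\begin{equation}
u_t=\left(\varphi'(u_x)\right)_x-\ep^2u_{xxxx},\qquad u(0,x)=f(x).
\label{DG}
\end{equation}
He conjectured \cite[Conjecture~1]{DG} that, for every $f\in C_c^\infty(\re)$, the bounded solutions of (\ref{DG}) converge almost everywhere.

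The closest earlier work is the recent paper of M.~Caselli, M.~Freguglia and N.~Picenni~\cite{CFP}. In the periodic setting, they prove convergence along subsequences for data with bounded energy. They also find two sequences of data, with the same limit in $C^\infty$, whose evolutions have different limits. Those data depend on $\ep$. As far as we know, it was an open question whether a single datum, of any regularity, can produce two limits.

We show that it can (Theorem~\ref{thm:main}). Our $f$ is continuous, with compact support and bounded variation. Outside a compact set of dimension zero it is smooth, with $|f'|\le1/2$. Whether or not an edge appears in the limit depends on the sequence $\ep\to0^+$. Hence (\ref{DG}) does not select an evolution in the class of continuous functions, nor in the class $BV$ used in image processing. We stress that our datum is not smooth: the conjecture for $f\in C^\infty_c(\re)$ remains open.

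The proof has three steps. In the first and longest one we identify the limit for well prepared data with finitely many jumps and slopes less than~1 (Theorem~\ref{thm:conv}). A jump acts as an insulating wall until its height vanishes, and then it is gone forever. The last point is delicate. At level $\ep$ a jump is a tall spike of $u_x$, which ends its life in a fast collapse. There is no maximum principle, and we must exclude that the collapse leaves behind a small spike of the opposite sign, which would grow into a new wall.

The second step concerns the limit problem only. We build a profile with a jump which almost closes, and then grows forever. Replacing a nearby ramp by an arbitrarily fine staircase is enough to make all jumps close, including those of the staircase. In the third step we insert smaller and smaller copies of this profile in a linear function, and we switch each copy off at a much finer scale. A given $\ep$ does not see the scales which are too fine, and so it may see either one surviving wall or none.

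We end with some comments on related work and on the origin of our tools. Limits in a slow time scale were identified by M.~Colombo and M.~Gobbino for the semidiscrete scheme~\cite{CG1} and for a second order regularization~\cite{CG2}. Here time is not rescaled. The behavior of (\ref{DG}) in this regime was explored numerically in~\cite{BFG}. Evolutions with Neumann conditions at jump points appear in~\cite{G} for the Mumford-Shah functional, and in~\cite{BNPT} for the semidiscrete scheme (see also~\cite{E}). The energy and the cubic profile of a regularized jump are known from the variational analysis in~\cite{BF,GP}. Approximate first integrals were used for the Cahn-Hilliard equation in~\cite{BBMN}. We also borrow Jacobi's ground state substitution, the Modica-Mortola lower bound, and the averaging in time behind the chain rule of~\cite{AL}.

Section~\ref{sec:statements} contains the statements. In Section~\ref{sec:spikes} we study how spikes persist and die. The two theorems are proved in Section~\ref{sec:proofs}.

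\section{Notations and statements}\label{sec:statements}

We write $B_r(x):=(x-r,x+r)$ and $B_r:=B_r(0)$. Since $\varphi'$ is bounded and 1-Lipschitz, for every $f\in L^2(\re)$ problem (\ref{DG}) has a unique solution $u_\ep[f]$ in $C^0([0,+\infty);L^2)\cap L^2_{\rm loc}([0,+\infty);H^2)$. It is smooth for $t>0$, and bounded if $f$ is bounded. If $f\in C_c^\infty(\re)$, it is smooth up to $t=0$ with values in every $H^k(\re)$. Testing the difference of two equations with the difference of the solutions gives
\begin{equation}
\|u_\ep[f_1](t)-u_\ep[f_2](t)\|_2\le e^{t/(4\ep^2)}\|f_1-f_2\|_2.
\label{cont}
\end{equation}

\begin{defn}[Jump flow]
\begin{em}
A function $g$ with compact support is \emph{admissible} if it is smooth outside a finite set $S$ of jump points, $g'\in C_c^\infty(\re\setminus S)$, and $\max|g'|<1$.

The \emph{jump flow} $u[g]$ is obtained by solving (\ref{PM}) in each component of $\re\setminus S$, with datum $g$ and Neumann conditions. When the height of a jump vanishes, we say that the jump \emph{closes}. Then we remove the point from $S$, and we continue in the same way.

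A positive jump at $x_i$ closes \emph{head-on} at time $T_i$ if both traces arrive with nonzero speed from opposite directions, namely
$$u_t(T_i^-,x_i^+)<0<u_t(T_i^-,x_i^-).$$
For a negative jump the inequalities are reversed.
\end{em}
\end{defn}

By the maximum principle $|u_x|\le\max|g'|$, so that all these problems are uniformly parabolic. For them we use freely the classical theory~\cite{LSU}: local estimates, the strong maximum principle, and Hopf's lemma.

\begin{thm}[Convergence beyond closing times]\label{thm:conv}
Let $g$ be admissible, and let $T>0$. Assume that every jump of $u[g]$ which closes in $[0,T]$ closes head-on.

Then there exist $g_\ep\in C_c^\infty(\re)$ and $d_\ep\to0$ with the following properties.
\begin{enumerate}
\item[(1)] The function $g_\ep$ is monotone in $B_{d_\ep}(x_i)$ for every $x_i\in S$, and coincides with $g$ outside these intervals.
\item[(2)] As $\ep\to0^+$, we have $u_\ep[g_\ep]\to u[g]$ locally uniformly in $[0,T]\times(\re\setminus S)$.
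\end{enumerate}
\end{thm}

Our main result is the following.

\begin{thm}[Non-convergence for a fixed datum]\label{thm:main}
There exists a continuous function $f:\re\to\re$, with compact support and bounded variation, with the following properties.
\begin{enumerate}
\item[(1)] Outside a compact set of Hausdorff dimension zero, $f$ is of class $C^\infty$ and $|f'|\le1/2$.
\item[(2)] Along two suitable sequences $\ep\to0^+$, the solutions $u_\ep[f]$ converge almost everywhere in $[0,2]\times\re$ to functions $u^A$ and $u^B$, respectively.
\item[(3)] The function $u^A$ is a smooth solution of (\ref{PM}) in $(1,2)\times\re$, while $u^B(t,\cdot)$ has a jump at $x=0$ for every $t\in(1,2)$.
\end{enumerate}
In particular, $u_\ep[f]$ does not converge almost everywhere as $\ep\to0^+$.
\end{thm}

The following heuristic explains the scales which appear below. In the variables where $\ep=1$, a jump is a parabolic spike of $u_x$. If its height is $h$, then up to logarithms its width and energy are of order $h$, its mass is of order $h^2$, and the flux through it is of order $1/h$. This is why a tall spike is almost insulating. Its shape relaxes in time $h^4$, and left alone it loses its mass in time $h^6$. The surrounding solution takes away the same mass in time $h^2/\ep$. The last two times agree when $h$ is of order $\ep^{-1/4}$. We follow the spike down to this height, and from there on we rely on energy barriers.

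\section{Persistence and extinction of spikes}\label{sec:spikes}

We set $L:=1/\ep$, and we replace $u$ by $Lu(t/L^2,x/L)$. Equation (\ref{DG}) becomes
$$u_t=v_x=:z,\qquad v:=\varphi'(w)-w_{xx},\qquad w:=u_x.$$
All solutions in this section are smooth. Both $y=w$ and $y=z$ solve
\begin{equation}
y_t=\left(\varphi''(w)y_x-y_{xxx}\right)_x,
\label{lin}
\end{equation}
and at each fixed time
\begin{equation}
-(w_x)_{xx}+\varphi''(w)w_x=z,\qquad H_x=wz,\qquad H:=\tfrac12w_x^2-\varphi(w)+vw.
\label{ode}
\end{equation}

We fix $\sigma\in(1/2,1)$. The positive constants $c$, $C$ may depend on $\sigma$, and further dependences are shown by subscripts. Let $\Phi$ be a smooth even function, equal to $\varphi$ in $[-\sigma,\sigma]$ and quadratic near infinity, with $c\le\Phi''\le1$. Given a Lipschitz function $\mu(t,x)$, we define $q$ by $\Phi'(q)=\mu$, and we set
$$e_\mu:=\tfrac12w_x^2+\varphi(w)-\Phi(q)-\mu(w-q),\qquad e:=e_0.$$
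For every weight $\omega(x)$, integration by parts gives
\begin{equation}
\frac{d}{dt}\int\omega e_\mu=-\int\omega(z-\mu_x)z-\int\omega'(v-\mu)z+\int(\omega'w_x)_xz-\int\omega\mu_t(w-q).
\label{energy}
\end{equation}

\subsection{Subcritical regions}

\begin{lemma}[Interior estimates]\label{lem:int}
Let $0<M\le\sigma$.
\begin{enumerate}
\item[(1)] If $d\ge2$, and at some time $|w|\le M$ in $B_d(x)$, then at the point $x$
$$|w_x|+|w_{xx}|\le CMe^{-cd}+C\int_{B_d(x)}e^{-c|x-y|}|z(y)|\,dy.$$
\item[(2)] Let $r\ge10$, and let $|w|\le M$ in $[t_0,t]\times B_r(x)$. Set $D_0:=0$ if $t-t_0\ge r^2$, and $D_0:=\int_{B_r(x)}z^2(t_0)$ otherwise. Then
$$(w_x^2+w_{xx}^2)(t,x)+\int_{B_{r/2}(x)}(z^2+w_x^2)(t)\le C\left(M^2/r+D_0\right).$$
If $t-t_0\ge r^2$, the same bound holds for the integral of $z_x^2+z_{xx}^2$ over $[t-r^2/4,t]\times B_{r/2}(x)$.
\end{enumerate}
\end{lemma}

\step{Proof}
Within distance 1 of each endpoint of $B_d(x)$ there is a point where $|w_x|\le2M$. Since $\varphi''(w)\ge c$, the maximum principle for the first equation in (\ref{ode}) bounds $w_x$ in $B_1(x)$. One integration of the same equation then bounds $w_{xx}$.

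In (2) we can assume that $t-t_0\le r^2$. If $\chi$ is a cut-off at scale $r$, solutions of (\ref{lin}) satisfy the Caccioppoli inequality
$$\frac{d}{dt}\int\chi^4y^2+c\int\chi^4(y_x^2+y_{xx}^2)\le\frac{C}{r^2}\int_{{\rm spt}\,\chi}y^2.$$
We work in nested cylinders, with a cut-off in time if $t-t_0=r^2$. The choice $y=w$ gives $\iint(w_x^2+w_{xx}^2)\le CM^2r$. Then (\ref{energy}) with $\mu=0$ gives $\iint z^2\le C(M^2r+D_0)$, where statement (1) bounds the initial energy when there is no cut-off in time. We conclude by taking $y=z$, and using (1) again.\qed
\medskip

If $\int_{B_r}(z^2+w_x^2)\le C/r$ during a time interval, we can average $w_t=z_x$ at scale $|t-t'|^{1/2}\le r/2$. This gives in $B_{r/2}$ the estimate
\begin{equation}
|w(t,x)-w(t',x')|\le Cr^{-1/2}\left(|x-x'|^{1/2}+|t-t'|^{1/4}\right).
\label{holder}
\end{equation}

\begin{lemma}[Approximate comparison]\label{lem:comp}
Let $\Omega$ be the region between two continuous curves $x=x_\pm(t)$, with width at most $CL$ and duration at most $CL^2$. Assume that $|w|\le\sigma$ and $|w_x|\le s$ in $\Omega$, where $s\ge1/L$. Let $b$ be smooth, with
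$$|b|\le\sigma,\qquad|b_x|\le C/L,\qquad b_t\ge(\varphi'(b)-b_{xx})_{xx}.$$
If $w\le b$ at the initial time and $w<b$ on the two curves, then $w\le b+sL^{0.01}$ in $\Omega$ for $L$ large enough.
\end{lemma}

\step{Proof}
Let $\xi:=w-b$ and $\Psi(\xi):=\xi_+^n$, with $n=400$. We have
$$-\int\Psi'(\xi)\xi_{xxxx}=-\int\Psi''(\xi)\xi_{xx}^2+\frac13\int\Psi''''(\xi)\xi_x^4,$$
and therefore
$$\frac{d}{dt}\int\xi_+^n\le\int\left(Cs^2\xi_+^{n-4}-c\,\xi_+^{n-2}\right)\xi_x^2+\frac{C}{L^2}\int\xi_+^n\le Cs^nL+\frac{C}{L^2}\int\xi_+^n.$$
Thus $\int\xi_+^n\le Cs^nL^3$. Since $|\xi_x|\le Cs$, it follows that $\max\xi_+^{n+1}\le Cs^{n+1}L^3$.\qed

\subsection{Persistence}

We set $F(p):=\sqrt{2\varphi(p)}$.

\begin{defn}[Spikes]
\begin{em}
At a given time, $w$ is an \emph{$\eta$-spike} in an interval $I$ if the following holds. There is $X\in I$ such that $h:=w(X)=\max_I|w|$ and, with $\theta:=F(h)$ and $\ell:=h/\theta$,
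$$B_{\theta\ell}(X)\subseteq I,\qquad|w|\le\sigma\ \mbox{ in }I\setminus B_{3\ell}(X),\qquad\int_{B_{\theta\ell}(X)}z^2\le\eta^2\theta^2\ell^{-3}.$$
Its \emph{mass} is $m:=\int_{B_{7\ell}(X)}w$. We set $\lambda:=\eta+1/\theta$, and we always assume that $\lambda$ is below a small constant depending only on $\sigma$.
\end{em}
\end{defn}

\begin{lemma}[Shape of spikes]\label{lem:shape}
Let $w$ be an $\eta$-spike with $X=0$.
\begin{enumerate}
\item[(1)] In $B_{9\ell}$ we have $w>0$ and $v=(1+O(\lambda))\theta/(2\ell)$. The same expansion holds for $w$ when $5\ell/2\le|x|\le9\ell$.
\item[(2)] The maximum point is unique, $w=h(1-x^2/(4\ell^2))_++O(\lambda h)$ in $B_{9\ell}$, and
$$m=\tfrac83\theta\ell^2(1+O(\lambda)),\qquad\int_{B_{7\ell}}e=\tfrac83\theta^2\ell\,(1+O(\lambda)).$$
\item[(3)] The set $\{\ell^{-1/2}\le w\le h/2\}\cap B_{9\ell}$ consists of two intervals, the flanks, where $F(w)/2\le|w_x|\le2F(w)$. In $\{w\le h/2\}\cap B_{9\ell}$ we have
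\begin{equation}
|H|\le C\theta\ell^{-3/2}\left(1+\eta\,w^{3/2}F(w)^{-1/2}\right).
\label{H}
\end{equation}
\item[(4)] If $w$ is an $\eta$-spike throughout a time interval of length at most $\ell^4$ containing the given time, then in that interval $X$ changes by $O(\lambda\ell)$, and $h$ by $O(\lambda h)$.
\end{enumerate}
\end{lemma}

\step{Proof}
In $B_{10\ell}$ the oscillations of $v$ and $H$ are $O(\eta\theta/\ell)$ and $O(\eta\theta^2)$, respectively. At $\pm9\ell$, Lemma~\ref{lem:int} gives $|w_x|+|\varphi'(w)-v|\le C\theta\ell^{-3/2}$, hence $|H|\le C$. Since $H(0)=v(0)h-\theta^2/2$, we obtain the expansion of $v$. It follows that $w(\pm9\ell)>0$ and $H(\pm9\ell)=O(\theta^2\ell^{-2})$. At a nonpositive interior minimum of $w$ we would have $v\le0$, and thus $w>0$.

We now move to the right from $-9\ell$. Until $w$ reaches $\ell^{-1/2}$ we have $|H|\le C\theta\ell^{-3/2}$. From there on, as long as $w_x\ge F(w)/2$, we have $\int w^2\le2w^3/F(w)$ because $p/F(p)$ is increasing. This gives (\ref{H}). For $\ell^{-1/2}\le w\le h/2$, estimate (\ref{H}) implies $|H|\le C\lambda F(w)^2$, and moreover $2vw\le\frac23F(w)^2$. Since $w_x^2=F(w)^2-2vw+2H$, the inequalities $F(w)/2<w_x<2F(w)$ persist until $w=h/2$. The same argument applies from the other side.

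Where $w>h/\theta$ we have $\varphi'(w)\le1/\ell$, hence $w_{xx}=-(1+O(\lambda))\theta/(2\ell)$. A component of $\{w>h/\theta\}$ with maximum $h'\ge h/2$ has therefore length $4\ell(h'/h)^{1/2}(1+O(\lambda))$. There is room in $B_{3\ell}$ only for the one containing $0$, which we call the \emph{core}. The part of the flanks outside the core has length $O(\ell/\theta)$. This proves (2) and (3), and the rest of (1) follows from Lemma~\ref{lem:int}.

For (4), let $\zeta\in C_c^\infty((-6,6))$ satisfy either $\zeta(s)=1$ or $\zeta(s)=s$ in $[-4,4]$. As long as $X$ and $h$ stay close to their given values, the time derivative of $\int\zeta(x/\ell)w$ is $O(\eta\theta\ell^{-2})$. So these two integrals change by $O(\eta m)$, and we conclude by (2) and continuity.\qed

\begin{lemma}[Second variation]\label{lem:hess}
Let $w$ be an $\eta$-spike in $I$. Set $\varpi:=\ell^{-2}$ in $J:=B_{7\ell}(X)$, and $\varpi:=1$ elsewhere. Then for every $Y\in C_c^\infty(I)$
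$$\mathcal Q(Y):=\int Y_{xx}^2+\varphi''(w)Y_x^2\ge c\int\varpi Y_x^2-C\ell^{-4}\int Y^2.$$
\end{lemma}

\step{Proof}
In $J$ we write $Y_x=\Gamma y$, with $\Gamma:=(2\varphi(w)+1/\ell)^{1/2}$. The contribution of $J$ to $\mathcal Q(Y)$ is $\int_J(\Gamma^2y_x^2+Vy^2)$ plus boundary terms, where by (\ref{ode})
$$V=\left(\varphi''(w)-\frac{\varphi'(w)^2}{\Gamma^2}\right)\left(\frac1\ell+2vw-2H\right)+\varphi'(w)v.$$
The boundary terms are $\pm\varphi'(w)w_x\Gamma^{-2}Y_x^2=O(\theta^2\ell^{-3/2})Y_x^2$. They are absorbed by the contribution of $I\setminus J$, where $\varphi''(w)\ge c$.

Where $w\le1$, the first factor in $V$ is at least $-Cw^2$, the second one lies in $[0,C\theta/\ell]$, and $\varphi'(w)v\ge cw\theta/\ell$. Hence $V\ge0$ outside the interval $J_0:=J\cap\{w\ge c_0\}$, for a small constant $c_0$. In $J_0$ we have $|V|\le C(vw+|H|)/w^2$. Using $w$ as a variable in the flanks, and (\ref{H}), we find that $\int_{J_0}|V|\le C\theta^2/\ell$.

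Let $\tau>0$ be a small constant. In the core $\Gamma\ge\theta/2$, so that each subinterval of length $\tau\ell$ contains a point where $y^2\le C_\tau\theta^{-2}\ell^{-3}\int Y^2$. The integral of $\Gamma^{-2}$ over the part of $J_0$ outside the core is $O(\ell\theta^{-3})$. By the Cauchy-Schwarz inequality,
$$\frac{\theta^2}{\ell}\max_{J_0}y^2\le C\left(\tau+\frac1\theta\right)\int_J\Gamma^2y_x^2+\frac{C_\tau}{\ell^4}\int Y^2.$$
The left-hand side controls both $\int_{J_0}|V|y^2$ and $\ell^{-2}\int_{J_0}Y_x^2$. Thus
$$\mathcal Q(Y)\ge\frac{c}{\ell^2}\int_{J_0}Y_x^2+c\int_{I\setminus J}Y_x^2-\frac{C}{\ell^4}\int Y^2.$$
We conclude by adding a small multiple of $\ell^{-2}$ times the trivial inequality $\mathcal Q(Y)\ge c\int_{I\setminus J_0}Y_x^2-\int_{J_0}Y_x^2$.\qed

\begin{prop}[Spikes improve themselves]\label{prop:pers}
For every small $\eta>0$ there exist $K$ and $h_0$ with the following property. Let $h\ge h_0$, $\ell$, $X$ be the parameters of a spike at time $t_0$. If $w$ is an $\eta$-spike in an interval $I\supseteq B_{2\ell^2}(X)$ for all $t\in[t_0-4K\ell^4,t_0]$, then it is an $\eta/2$-spike at time $t_0$.
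\end{prop}

\step{Proof}
Let $t_0=0$, $X=0$, $r:=\ell^2$ and $K\ge20$. Here $o(1)$ refers to $h\to+\infty$ with $K$ fixed.

By Lemma~\ref{lem:int}, $v$ and $w_x$ are bounded away from the spike for $t\ge-3Kr^2$. Testing $w_t=v_{xx}$ with a cut-off at scale $r$, we see that the mass changes by at most $C_Kr=o(m)$. By Lemma~\ref{lem:shape} and continuity, $h(t)=(1+O(\lambda))h$ and $|X(t)|\le K\ell$. The spike therefore stays well inside the \emph{box} $B_{\ell'}$, where $\ell':=2K\ell$, and $|v|\le C_K\theta/\ell$ in the box. From (\ref{energy}) with $\mu=0$, and Lemma~\ref{lem:int}, we obtain in $[-3Kr^2,0]$
\begin{equation}
\iint_{|x|<3r/4}z^2+\iint_{\ell'<|x|<r/2}(w_x^2+w_{xx}^2)\le C_Kr.
\label{crude}
\end{equation}

\step{Comparison with a Neumann problem}
Let $u^+$ be the weak solution of $u^+_t=\Phi'(u^+_x)_x$ in $(\ell',r/2)$ which coincides with $u$ at time $-3Kr^2$, and has flux $0$ at $\ell'$ and flux $v(t,r/2)$ at $r/2$. For $U:=u-u^+$ we have
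\begin{align*}
\frac12\frac{d}{dt}\int U^2&=-\int\left(v-\Phi'(u_x^+)\right)U_x-(vU)(t,\ell')\\
&\le-c\int U_x^2+\frac{C}{r^2}\int U^2+C\int w_{xx}^2+Crv(t,\ell')^2.
\end{align*}
We define $u^-$ in the same way on the left. We set $q:=u_x^\pm$ outside the box, $q:=0$ inside, and $\mu:=\Phi'(q)$. Gronwall's lemma gives
\begin{equation}
\iint_{\ell'<|x|<r/2}(w-q)^2\le C_K\theta^2r^2.
\label{wq}
\end{equation}
We extend $u^\pm$ by even reflection across $\pm\ell'$. By (\ref{wq}) and interior parabolic estimates, $|\partial_t^j\partial_x^ku_x^\pm|\le C_{K,j,k}\,r^{-2j-k}$ for $t\ge-2Kr^2$ and $|x\mp\ell'|\le r/3$.

\step{The dissipation is small on average}
Let $\omega$ be the fourth power of a cut-off between $B_{r/8}$ and $B_{r/4}$, and let $\mathcal R:=\int\omega e_\mu\ge0$. Outside the box we have $q_t=\mu_{xx}$, hence
$$\mu_t(w-q)=\mu_{xx}\left(v-\mu+w_{xx}+O((w-q)^2)\right).$$
We insert this in (\ref{energy}), and integrate $\omega\mu_{xx}(v-\mu)$ by parts. We obtain
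\begin{align*}
\mathcal R'\le{}&-\int\omega(z-\mu_x)^2-\int\omega'(v-\mu)(z-\mu_x)+\int(\omega'w_x)_xz\\
&+\frac{C_K}{r^2}\int_{\ell'<|x|<r/4}\left(|w_{xx}|+(w-q)^2\right)+\frac{C_K\theta}{r\ell},
\end{align*}
where the last term comes from the points $\pm\ell'$. By (\ref{crude}) and (\ref{wq}), for every $t\in[-2Kr^2,0]$
\begin{equation}
\mathcal R(0)+\frac12\int_t^0\!\!\int\omega(z-\mu_x)^2\le\mathcal R(t)+C_K\theta\ell.
\label{R}
\end{equation}
By the same estimates, the part of $\mathcal R$ outside the box is at most $\ell$, except for a set of times of measure $o(r^2)$. We first apply (\ref{R}) at a nonexceptional time before $-Kr^2$, where $\mathcal R\le C\theta^2\ell$. This yields a nonexceptional time $t'\in[-Kr^2,-r^2]$ at which $\int\omega(z-\mu_x)^2\le C\theta^2\ell^{-3}/K$. Since $|\mu_x|\le C_K/r$, at this time $w$ is a $CK^{-1/2}$-spike.

Let us write $m(0)=\frac83\theta\ell_*^2$, and set $E_*:=\frac83\theta^2\ell_*$. As $m(t')=(1+o(1))m(0)$, Lemma~\ref{lem:shape} gives $\mathcal R(t')\le(1+CK^{-1/2}+o(1))E_*$. On the other hand, let $d$ be the length of the core at time $0$. In the core $\varphi(w)=(1+o(1))\theta^2/2$. Moreover, $w-h/\theta$ vanishes at its endpoints and has integral $(1+o(1))m(0)$. Comparing with the parabola, we find that
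$$\mathcal R(0)\ge(1-o(1))\left(\frac{\theta^2d}{2}+\frac{6m(0)^2}{d^3}\right)\ge(1-o(1))E_*.$$
Now (\ref{R}) with $t=t'$ gives
\begin{equation}
\int_{-r^2}^0\int_{B_{r/8}}(z-\mu_x)^2\le\left(CK^{-1/2}+o(1)\right)\theta^2\ell.
\label{small}
\end{equation}

\step{The dissipation is small at the final time}
For $t\in[-r^2,0]$ we have $w\ge h/2$ in $B_\ell$. Let $\Theta(x)$ pass smoothly from $0$ to $1$ in $B_\ell$. We set $z^\pm:=u_t^\pm$, $z^a:=(1-\Theta)z^-+\Theta z^+$ and $Z:=z-z^a$. With $j^\pm:=\Phi''(u_x^\pm)z_x^\pm$ we have
$$Z_t=\left(\varphi''(w)Z_x-Z_{xxx}+P_1\right)_x+P_0,$$
$$P_1:=\varphi''(w)z^a_x-z^a_{xxx}-(1-\Theta)j^--\Theta j^+,\qquad P_0:=\Theta'(j^+-j^-).$$
Since $z_x^\pm$ vanishes at $\pm\ell'$, and $|\varphi''(w)|\le\ell^{-2}$ in $B_\ell$, in the box we have $|P_1|\le C_K\ell^{-5}$ and $|P_0|\le C_K\ell^{-6}$. Outside the box $P_0=0$ and $|P_1|\le C_K(r^{-2}|w-q|+r^{-4})$.

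Let $\chi$ be a cut-off between $B_{r/16}$ and $B_{r/8}$. We multiply the equation by $\chi^2Z$, and we apply Lemma~\ref{lem:hess} to $\chi Z$. Since $\ell^4=r^2$, we obtain
$$\frac{d}{dt}\int\chi^2Z^2\le\frac{C}{r^2}\int_{B_{r/8}}Z^2+C\int_{B_{r/8}}\left(\frac{P_1^2}{\varpi}+r^2P_0^2\right)+\frac{C}{r^2}\int_{{\rm spt}\,\chi'}(Z_x^2+Z_{xx}^2).$$
The integral over $[-r^2,0]$ of the last two terms is at most $C_K\ell^{-3}$, by (\ref{wq}) and Lemma~\ref{lem:int}. Moreover $|z^a|\le C_K/r$, and $z^a=\mu_x$ outside the box, so that (\ref{small}) holds also for $Z$. We integrate up to time $0$, and we average over the starting time. It follows that
$$\int_{B_{\theta\ell}}z^2(0)\le2\int\chi^2Z^2(0)+C_K\theta\ell^{-3}\le\left(CK^{-1/2}+o(1)\right)\theta^2\ell^{-3}.$$
It is enough to choose first $K$ and then $h_0$.\qed

\subsection{Extinction}

We consider a family of solutions depending on $L\to+\infty$, whose initial energy $\int e$, and hence whose total dissipation $\iint z^2$, is $O(L)$. We fix $0<\alpha\le A$, on which constants may depend. Given a large number $N$, we define a height $h_1$, with the corresponding $\theta_1$ and $\ell_1$, through the last of the relations
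$$v_1:=\frac{\varphi(h_1)}{h_1}=\frac{\theta_1}{2\ell_1},\qquad E_1:=\tfrac43\theta_1h_1,\qquad r_1:=\frac{E_1}{v_1^2}=\tfrac{16}{3}\ell_1^3,\qquad R:=Lv_1=Nr_1.$$
The symbol $o(1)$ refers to $L\to+\infty$ with $N$ fixed. Thus $h_1$, $\ell_1$, $E_1$ and $1/v_1$ are $L^{1/4+o(1)}$, with $\ell_1\ge L^{1/4}$, while $r_1=L^{3/4+o(1)}$. We also set
$$a:=\frac1{5A},\qquad\gamma:=\frac{c_*}{N},\qquad\Lambda:=N^{2/3}r_1,\qquad R':=aR+0.3\,\Lambda\log L,$$
$$\nu(x):=\frac{v_1}{1+\gamma}\max\left\{1,\frac{|x|}{3aR}\right\}.$$
For $|x|\le L^{0.8}$ we call $\hat h(x)$ the largest solution of $\varphi(p)=\nu(x)p$.

We make the following assumptions around a time $t_1$.
\begin{enumerate}
\item[(E1)] At time $t_1$, $w$ is an $o(1)$-spike in $B_{L^{0.8}}$, with $h=h_1$ and $X=o(r_1)$.
\item[(E2)] At time $t_1$, in $B_{L^{0.8}}\setminus B_{7\ell_1}(X)$ we have $|w_x|+|v-w|=o(v_1)$ and
$$-A|x|/L-o(v_1)\le w\le v_1-\alpha|x|/L+o(v_1).$$
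\item[(E3)] For every $\delta>0$ and large $L$, we have $|w|\le C(v_1+|x|/L)$ when $\delta r_1\le|x|\le L^{0.8}$ and $t_1-R^2\le t\le t_1$, with $C$ independent of $N$ and $\delta$.
\end{enumerate}

\begin{prop}[Small spikes disappear]\label{prop:ext}
There exist $c_*$, $K$ and $N$ such that the following holds for $L$ large enough. Assume (E1)--(E3), and assume that
\begin{equation}
|w|\le\hat h\quad\mbox{in }[t_1,t']\times B_{L^{0.8}},
\label{S}
\end{equation}
where $t'\le t_1+K\Lambda^2$. Then we have the following conclusions.
\begin{enumerate}
\item[(1)] In $[t_1,t']$ we have $|w|<\hat h$ for $|x|\le R'$, and $|w|\le L^{-0.01}$ for $\bigl||x|-R'\bigr|\le0.01\,\Lambda\log L$.
\item[(2)] If $t'=t_1+K\Lambda^2$, then at some time in $[t_1,t']$
\begin{equation}
|w|\le\tfrac12\ \mbox{ in }B_{R'},\qquad\int_{B_{R'+\Lambda}}z^2\le1/L.
\label{dead}
\end{equation}
\end{enumerate}
\end{prop}

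\step{Proof}
The constants $c_*$ and $K$ are chosen below, independently of $N$. Afterwards $N$ is taken large.

\step{The energy does not travel far}
By (E2), at time $t_1$ we have $|v|\le(1-b)\nu$ for $aR/2\le|x|\le L^{0.8}$, where $b:=\alpha a/4$. Let $\mu^0$ be $v(t_1)$ times a standard cut-off, equal to 1 for $3aR/4\le|x|\le L^{0.76}$, and supported where $aR/2\le|x|\le2L^{0.76}$. By (E3) and Lemma~\ref{lem:int},
$$\int_{B_\Lambda(x)}(\mu_x^0)^2\le C\nu(x)^2/\Lambda,\qquad\int_\re(\mu_x^0)^2\le L^{-1.2}.$$
Let $\hat\mu(t)$ be the heat flow of $\mu^0$ at time $s:=t-t_1+1$, and let $q$ correspond to $\hat\mu$. The two bounds remain true for $\hat\mu_x$, with $C_K$ in place of $C$. Since $\Lambda/R=N^{-1/3}$, the heat kernel gives also
$$|\hat\mu|\le(1-b/2)\nu,\qquad|\hat\mu_t|\le C_Ks^{-3/4}\Lambda^{-1/2}\nu,\qquad\|\hat\mu_{xxx}\|_2\le Cs^{-1}L^{-0.6}.$$
By (\ref{S}) we have $\varphi(w)\ge\nu|w|$ where $|w|\ge1/2$. It follows that
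$$e_{\hat\mu}\ge c\left(w_x^2+\varphi(w-q)\right),\qquad|\varphi'(w)-\hat\mu|^2\le Ce_{\hat\mu},\qquad|n|\le C\left(e_{\hat\mu}/\nu+\nu^5\right),$$
where $n:=(w-\varphi'(w))-(q-\hat\mu)$.

We use the weight $\omega(x):=L^{0.3}\sum_\pm{\rm sech}((x\pm R')/\Lambda)$. In the region $|x|\ge L^{0.76}$ it is exponentially small, while the global energy bounds are polynomial in $L$. This region contributes $o(1)$ to all estimates, and we omit it. Since $w-q=v-\hat\mu+w_{xx}+n$, identity (\ref{energy}) becomes
\begin{align*}
\frac{d}{dt}\int\omega e_{\hat\mu}={}&-\int\omega(z-\hat\mu_x)^2+\int\left[(\omega'w_x)_x-\omega'(v-\hat\mu)\right](z-\hat\mu_x)\\
&+\int\omega\hat\mu_{xxx}w_x-\int\omega\hat\mu_tn.
\end{align*}
From (\ref{ode}) we have $\int\omega w_{xx}^2\le C\int\omega(z^2+w_x^2)$. Therefore $\mathcal O:=\int\omega e_{\hat\mu}$ satisfies
$$\mathcal O'+\frac12\int\omega(z-\hat\mu_x)^2\le C_K\left(\Lambda^{-2}+s^{-3/4}\Lambda^{-1/2}+s^{-1}L^{-0.45}\right)(\mathcal O+1).$$
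At time $t_1$ the interval $B_{aR}$ contributes at most $CNE_1$ to $\mathcal O$. The rest contributes $o(1)$, by Lemma~\ref{lem:int}. Hence
\begin{equation}
\sup_t\mathcal O+\iint\omega\left[(z-\hat\mu_x)^2+\frac{(v-\hat\mu)^2+w_x^2+w_{xx}^2}{\Lambda^2}\right]\le C_KNE_1.
\label{O}
\end{equation}
For $|x|\le R'$ we have $\omega\ge e^{(|x|-aR)/\Lambda}$. In particular
\begin{equation}
\sup_t\int_{B_{R'+\Lambda}}e+\iint_{B_{R'+\Lambda}}z^2\le L^{1/4+o(1)}.
\label{plain}
\end{equation}

Within distance $0.01\,\Lambda\log L$ of $\pm R'$ we have $\omega\ge L^{0.29}$, and (\ref{O}) gives the second claim in (1). From now on, a \emph{hump} is a component of $\{|w|>1/2\}$ contained in $B_{R'}$. By (\ref{plain}), its length is at most $L^{1/4+o(1)}$.

Suppose that $|w|=\hat h$ at a point with $3aR/2\le|x|\le R'$. The integral of $e_{\hat\mu}$ over the corresponding hump is at least $c\int F(w)|w_x|\ge cE_1R/|x|$, and there $\omega\ge ce^{|x|/(3\Lambda)}$. For $N$ large this contradicts (\ref{O}).

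\step{Times of small dissipation}
We call a time \emph{good} if $\int_{B_{R'+\Lambda}}z^2\le1/L$. The other times have measure at most $L^{5/4+o(1)}$.

At a good time, the oscillation of $H$ in $B_{R'}$ is $o(1)$, because $\int w^2\le L^{3/4+o(1)}$ by (\ref{S}) and (\ref{plain}). The oscillation of $v$ is at most $L^{-1/8+o(1)}$. Looking at $x=R'$, we deduce that $H=o(1)$ and $|v|\le CL^{-0.01}$ in $B_{R'}$. On a hump the oscillation of $v$ is $o(v_1)$, and $vw=\varphi(w)+H$ at the point where $|w|$ attains its maximum $h'$. Hence on the whole hump
\begin{equation}
v\,{\rm sign}(w)\ge(1-o(1))\frac{\varphi(h')}{h'}\ge(1-o(1))\nu.
\label{hump}
\end{equation}
Each unit interval which meets a hump carries energy at least $c$. So the points within distance $\log^2L$ of a hump form a set $\Sigma$ of measure at most $L^{1/4+o(1)}$. By Lemma~\ref{lem:int},
\begin{equation}
|v-\varphi'(w)|\le CL^{-1/2}\quad\mbox{in }B_{R'}\setminus\Sigma.
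\label{off}
\end{equation}

\step{An almost monotone quantity}
We set $\bar v:=(1-\gamma)v_1$ and $\bar E:=E_1/(1-\gamma)$. Let $\varphi'(\bar q)=\bar v$ with $0<\bar q<1$, and let $\bar e:=\min_{|\mu|\le\bar v}e_\mu$. The minimum is attained at the truncation of $\Phi'(w)$ to $[-\bar v,\bar v]$. Explicitly, $\bar e=\frac12w_x^2+W(w)$, where $W(p)=0$ for $|p|\le\bar q$, and otherwise
$$W(p)=\varphi(p)-\varphi(\bar q)-\bar v(|p|-\bar q).$$
By (\ref{S}) we have $W(w)\ge0$. Let $\omega_0$ be a cut-off between $B_{2aR}$ and $B_{3aR}$. We claim that $M(t):=1-\bar E^{-1}\int\omega_0\bar e$ satisfies
\begin{equation}
M(t)\ge\frac{\gamma^2}{2}+\frac1{2\bar E}\int_{t_1}^t\!\int_{B_{2aR}}y_x^2,\qquad y:=(|v|-\bar v)_+.
\label{M}
\end{equation}

For $s\ge t_1$ let $\mu(s)$ be the truncation of $v(s)$ to $[-\bar v,\bar v]$. For $s<t_1$ let $\mu(s):=\mu_*$, where $\mu_*$ equals $\bar v$ in $B_{\delta r_1}$, equals $\mu(t_1)$ outside $B_{2\delta r_1}$, and is affine in between. By Lemma~\ref{lem:shape}, at time $t_1$ the spike has energy $(2+o(1))E_1$ and mass $(1+o(1))E_1/v_1$. Together with (E2), this gives
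$$\int\omega_0e_{\mu_*}(t_1)\le\left(1+\gamma+C\gamma^3N+C\delta+o(1)\right)E_1\le\left(1-\tfrac34\gamma^2\right)\bar E,$$
provided that $c_*$ and $\delta=\delta(N)$ are small. By (E3) and Lemma~\ref{lem:int}, $\int\omega_0(\mu_*)_x^2\le L^{-5/4+o(1)}$.

We set $\tau:=L^{1.4}$ and
$$\mathcal G(t):=\frac1\tau\int_{t-\tau}^t\!\int\omega_0\,e_{\mu(s)}(t)\,dx\,ds\ge\int\omega_0\bar e(t).$$
When we differentiate $\mathcal G$, the endpoints of the time integral contribute at most $\tau^{-1}\int\omega_0(e_{\mu(t)}-\bar e)$. We recall that $\partial_\mu e_\mu=q-w$. Hence this space integral is always at most $L^{1/4+o(1)}$. At good times it is at most $L^{o(1)}$. Indeed, the integrand vanishes on humps by (\ref{hump}), is $O(v_1)$ in the rest of $\Sigma$, and is $O(L^{-1/2}(|w|+v_1))$ elsewhere by (\ref{off}). The total contribution of the endpoints is therefore $L^{0.1+o(1)}=o(E_1)$.

The rest of the derivative is given by (\ref{energy}) with the stationary function $\mu(s)$. In its first term we use that $-(z-\mu_x(s))z\le\frac12\mu_x(s)^2-\frac12z^2$. After integration in time, this term contributes at most
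$$-\frac12\iint\omega_0y_x^2+\frac\tau2\int\omega_0(\mu_*)_x^2=-\frac12\iint\omega_0y_x^2+o(E_1).$$
The remaining terms live in $\{2aR\le|x|\le3aR\}$. There $\omega\ge\exp(aN^{1/3})$, $\iint z^2\le C_KNE_1$ and $|\hat\mu|\le\bar v$. The last inequality implies, for $s\ge t_1$, that
$$|v(t)-\mu(s)|\le|v-\hat\mu|(t)+|v-\hat\mu|(s)+o(v_1).$$
For $s<t_1$ the last two summands are replaced by $2\bar v$, but this happens only for a time $\tau=o(r_1^2)$. By (\ref{O}), these terms contribute at most $C_KN\exp(-aN^{1/3}/2)E_1+o(E_1)$. This is less than $\gamma^2\bar E/8$ for $N$ large, and (\ref{M}) follows.

\step{Conclusion}
Let $\bar h$ be the largest solution of $\varphi(p)=\bar vp$, so that $\bar h=(1+o(1))h_1/(1-\gamma)$. Consider a hump which meets $B_{3aR/2}$, and write its height as $h'=(1-d)\bar h$. The integral of $\bar e$ over the hump is at least
\begin{equation}
2\int_{1/2}^{h'}\sqrt{2W(p)}\,dp=\left(1-d^{3/2}+o(1)\right)\bar E.
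\label{MM}
\end{equation}
Hence $d^{3/2}+o(1)\ge M\ge\gamma^2/2$. The value $h'=\hat h(0)$ corresponds to $d=\gamma^2+o(1)$, and is thus excluded. This completes the proof of (1).

Let $\mathcal T$ be the set of good times at which such a hump exists. At these times $\max y\ge\bar vd/2$ in $B_{2aR}$, by (\ref{hump}). By (\ref{M}) and (\ref{MM}), the integral of $\bar e$ over the rest of $B_{2aR}$ is at most $d^{3/2}\bar E$. So (\ref{off}) gives $\|y\|_2^2\le Cd^{3/2}\bar E$, because $\Sigma$ contributes $o(E_1)$. We now use in $B_{2aR}$ the inequality
$$\max y^2\le CR^{-1}\|y\|_2^2+2\|y\|_2\|y_x\|_2.$$
The first term on the right can be absorbed, since $d^{1/2}\ge cN^{-2/3}$ is much larger than $1/N$. We obtain that $\|y_x\|_2^2\ge c\bar Er_1^{-2}d^{5/2}$, and therefore
$$M(t)\ge\frac{\gamma^2}{2}+\frac{c}{r_1^2}\int_{\mathcal T\cap[t_1,t]}M^{5/3}.$$
Since $M\le1$, comparison with the differential equation gives $|\mathcal T|\le C\gamma^{-4/3}r_1^2=C_1\Lambda^2$, with $C_1$ independent of $N$ and $K$. We choose $K:=C_1+2$.

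Finally, suppose that at a good time a hump contains a point $x\notin B_{3aR/2}$. By (\ref{hump}), at this point $|v-\hat\mu|\ge cv_1$, so that
$$\int_{B_\Lambda(x)}\left[(z-\hat\mu_x)^2+\Lambda^{-2}(v-\hat\mu)^2\right]\ge cv_1^2/\Lambda.$$
By (\ref{O}), these times have measure less than $\Lambda^2$ for $N$ large. Thus there is a good time without humps, which is (2).\qed

\section{Proofs}\label{sec:proofs}

\subsection{Convergence to the jump flow}

We prove Theorem~\ref{thm:conv} in the variables of Section~\ref{sec:spikes}. We fix $\max\{1/2,\max|g'|\}<\sigma_0<\sigma<1$, and we allow constants to depend on $g$ and $T$. Let $w^0(t,x)$ be the slope of $u[g]$ at $(t/L^2,x/L)$. Each jump point $x_i$ has a \emph{window} $B_{\rho L}(Lx_i)$, where $\rho$ is small. When we work in a window, we assume that $x_i=0$ and that the jump is positive.

If the jump closes at a time $T_i\le T$, then at that time the slope of $u[g]$ is $-\alpha_\pm|x|+O(x^2)$ on the two sides, with $\alpha_\pm>0$. We choose $\alpha$ and $A$ so that $2\alpha\le\alpha_\pm\le A/2$ for all these jumps, and we take $c_*$, $K$, $N$ from Proposition~\ref{prop:ext}. We let $\eta_L\to0$ so slowly that $h_0(\eta_L)\le L^{1/4}$ in Proposition~\ref{prop:pers}, and we set $\lambda_L:=\eta_L+(\log L)^{-1/2}$.

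\step{Initial data}
For every small constant $v>0$, the equation $w''=\varphi'(w)-v$ has an even positive solution which is homoclinic to the small equilibrium. The first integral shows that it is a $0$-spike, with mass $v^{-2+o(1)}$ as $v\to0$. We multiply it by a cut-off between $B_{L'}$ and $B_{2L'}$, where $L':=L(\log L)^{-1/4}$. By continuity, we can choose $v\in(L^{-0.6},L^{-0.4})$ so that the integral of the product is $L$ times the jump height.

We add these functions to $w^0(0)$, one for each jump. This defines $w(0)$, and hence data $g_\ep$ as in statement (1). Initially $\int e\le CL$ and $|z|\le C/L$. Moreover, the datum is stationary in $B_{L'}$, and there we extend the solution to negative times as a constant in time.

\step{The three stages}
We show that each window goes through the following stages, as far as time permits.
\begin{itemize}
\item[I.] In the window $w$ is an $\eta_L$-spike, with $h\ge h_1$ and $|X|\le\lambda_L^{1/2}R$. Moreover, $|w|\le L^{-1/6}$ in $B_{L^{0.8}}\setminus B_{3\ell}(X)$. This stage ends at the first time $t_1$ when $h=h_1$.
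\item[II.] We have $|w|\le\hat h$ in $B_{R'}$, $|w|\le\sigma$ in the rest of the window, and $t\le t_1+2K\Lambda^2$. This stage ends at the first time $t_2$ when (\ref{dead}) holds.
\item[III.] We have $|w|\le\sigma$ in the whole window.
\end{itemize}
Let $T_L\le TL^2$ be the largest time up to which this description holds in all windows, and $|w|\le\sigma$ outside them. We prove that, for $L$ large, all the upper bounds above hold with room to spare up to $T_L$. By continuity, this implies that $T_L=TL^2$. It is enough to argue along subsequences.

\step{Characterization of the limit}
We can assume that $T_L/L^2\to T_*$, and that the duration of stage~I in the $i$-th window, divided by $L^2$, tends to some $\tau_i\le T_*$. In this paragraph we use the original variables.

By Lemma~\ref{lem:int} and (\ref{holder}), solutions and their slopes are equicontinuous away from $S$. Hence they converge to a solution $\bar u$ of (\ref{PM}) outside $S$, with $|\bar u_x|\le\sigma$. Since $\iint v_x^2\le C$, the flux $\varphi'(\bar u_x)$ is in $L^2((0,T_*);H^1_{\rm loc}(\re))$.

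For $t<\tau_i$ the flux vanishes at $x_i$, by Lemma~\ref{lem:shape}. The jump of $\bar u$ at $x_i$ is the uniform limit of $m/L$, and so it is nonnegative. If stage~I ends, then the jump vanishes at $\tau_i$. Since stage~II has vanishing duration, after $\tau_i$ the function $\bar u$ is Lipschitz continuous and solves (\ref{PM}) across $x_i$.

Thus the Neumann condition at $x_i$ cannot be dropped before the closing time. It cannot be kept beyond that time, because the closing is head-on and the jump would become negative. By induction on the closing times, $\bar u=u[g]$ in $[0,T_*]$.

Back in the rescaled variables, we have proved that for every $\delta>0$
\begin{equation}
w-w^0\to0\quad\mbox{uniformly for }t\le T_L,\ {\rm dist}(x/L,S)\ge\delta.
\label{macro}
\end{equation}
Uniformity at infinity follows from the same argument applied to translates, whose limits have zero initial slope. In particular $|w|<\sigma_0$ outside the windows. Moreover, stage~I lasts at most $(T_i+o(1))L^2$ if $T_i\le T$, and if it ends then $T_i\le T$ and $t_1/L^2\to T_i$.

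\step{Barriers in stage I}
Let $\Omega$ be the region $X+7\ell<x<\rho L$ during stage~I. We apply Lemma~\ref{lem:int} with $r=L^{1/4}$ and $M=L^{-1/6}$ when $x\le L^{0.8}/2$. These cylinders avoid the spike by Lemma~\ref{lem:shape}. At the other points we take $r=L^{0.8}/4$ and $M=\sigma$. We obtain that
\begin{equation}
|w_x|+|v-\varphi'(w)|\le s:=CL^{-7/24}\quad\mbox{in }\Omega,\qquad sL^{0.01}=o(v_1).
\label{s}
\end{equation}

The slope of $u[g]$ is smooth in $[0,\min\{T_i,T\}]\times[0,\rho]$. We extend it smoothly to a neighborhood, and in this paragraph we define $w^0$ through this extension. Let $P(y):=y(3\rho-y)$, and for small $\delta>0$ let
$$b^+:=w^0+\delta P(x/L)+(1+\delta)v_1,\qquad b^-:=w^0-\delta P(x/L)-\delta v_1.$$
We have $P''=-2$ and $|P|+|P'|\le C\rho$. If $\rho$ is small, it follows that $\pm[b^\pm_t-(\varphi'(b^\pm)-b^\pm_{xx})_{xx}]\ge c\delta L^{-2}$ in $\Omega$ for $L$ large.

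On the left boundary of $\Omega$ we have $|x|/L=o(v_1)$, and $0<w\le(1+o(1))v_1$ by Lemma~\ref{lem:shape}. Hence $b^-<w<b^+$ there. The same holds at time $0$, and on the right boundary by (\ref{macro}). We apply Lemma~\ref{lem:comp} to $\pm w$. Since $\delta$ is arbitrary,
\begin{equation}
-o(v_1+|x|/L)\le w-w^0\le v_1+o(v_1+|x|/L)\quad\mbox{in }\Omega.
\label{bar}
\end{equation}
The same is true to the left of the spike. Together with Lemma~\ref{lem:shape}, this improves all the bounds on $|w|$ in stage~I. If the stage ends, (\ref{s}) and (\ref{bar}) give (E1)--(E3).

Since $m\le CL$, we have $\ell^2\le CL/\theta=o(L')$. Thanks to the extension to negative times, Proposition~\ref{prop:pers} applies in $B_{L'}$ at every time of stage~I. It replaces $\eta_L$ by $\eta_L/2$.

\step{The spike does not move}
By Lemma~\ref{lem:shape}, during stage~I
$$|X|\le C\lambda_L\int\ell^{-3}\,dt+L^{1/2}.$$
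The times at which $m\ge cL$ contribute at most $L^{1/2+o(1)}$. It remains to consider a closing jump, and the times between $(T_i-\delta_0)L^2$ and the last time $t_e\le T_L$ of stage~I, where $\delta_0$ is small and fixed.

Let $R_1:=3R/\alpha$. At these times (\ref{bar}) and Lemma~\ref{lem:shape} give $v(\pm R_1)\le-v_1$ and $v(0)\ge-o(v_1)$. Therefore
$$\frac{d}{dt}\int\left(1-\frac{|x|}{R_1}\right)_+w\,dx=\frac{v(R_1)+v(-R_1)-2v(0)}{R_1}\le-\frac{\alpha}{3L}.$$
The integral equals $(1+o(1))m+O(R^2/L)$, so that $m(t)\ge(c(t_e-t)-CR^2)/L$. We also know that $m\ge c\theta_1\ell_1^2$, that $R^2/L=\frac83N\theta_1\ell_1^2$, and that $\theta$ is comparable with $\theta_1$. Thus
$$\ell(t)^2\ge c_N\ell_1^2\left(1+(t_e-t)/R^2\right).$$
It follows that $|X|\le C_N\lambda_LR^2\ell_1^{-3}+L^{1/2+o(1)}\le C_N\lambda_LR$, which improves the bound on $X$.

\step{Stages II and III}
By Proposition~\ref{prop:ext}, stage~II lasts at most $K\Lambda^2$. During it $|w|<\hat h$ for $|x|\le R'$, and $|w|\le L^{-0.01}$ within distance $0.01\,\Lambda\log L$ of $\pm R'$. Farther out we apply Lemma~\ref{lem:int} and (\ref{holder}) with $r=c\Lambda\log L$, and we find that $w(t)-w(t_1)=o(1)$. Hence $|w|<\sigma_0$ in the window outside $B_{R'}$.

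At time $t_2$ we thus have $|w|<\sigma_0$ in the whole window. By (\ref{dead}) and Lemma~\ref{lem:int}, the integral of $z^2(t_2)$ over any interval of radius $L^{1/4}$ centered in the window is at most $C/\Lambda$. So Lemma~\ref{lem:int} gives $|w_x|\le CL^{-1/8}$ throughout stage~III. Lemma~\ref{lem:comp}, applied to $\pm w$ with $b=\sigma_0$, yields $|w|\le\sigma_0+o(1)$.

All bounds have been improved. Hence $T_L=TL^2$, and the characterization of the limit gives statement (2).\qed

\subsection{A jump which can be switched off}

We return to the original variables. We use the following properties of jump flows with $|g'|\le1/2$. The slope $w$ is continuous, vanishes at open jumps, and solves $w_t=\varphi'(w)_{xx}$ elsewhere. By the local energy inequality, the flux $v=\varphi'(w)$ satisfies $\iint v_x^2=\iint u_t^2\le C$ on bounded sets, independently of the number of jumps. In particular, if $v$ vanishes at points $x_n\to x$ along a convergent sequence of flows, then the limit flux vanishes at $x$.

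Let $Q:=(1,1+d)$, with $0<d<1/2$. We consider an odd function $G$, smooth in $(0,+\infty)$, with $|G'|\le1/4$ and
\begin{itemize}
\item $G'=0$ in $(0,1/4]$, $G'=-1/4$ in $[1/2,5/2]\setminus Q$, and $G'=1/4$ in $[4,+\infty)$;
\item $G'\le0$ in $(0,3]\setminus Q_0$, and $G'\ge0$ in $Q_0\cup[3,+\infty)$.
\end{itemize}
Here $Q_0\subset Q$ is a closed interval, and $G'$ vanishes near its endpoints, but not identically in $Q_0$. The values of $d$ and $G(0^+)$ are still to be chosen.

For $\kappa\in(0,1/4)$ we set $Z_\kappa:=B_\kappa\cup Q\cup(-Q)$, and we define two classes of admissible data with $|g'|\le1/2$. The class $\mathcal B_\kappa$ consists of those which equal $G$ in $B_{1/\kappa}$. The class $\mathcal A_\kappa$ consists of those such that
\begin{itemize}
\item $g=G$ in $B_{1/\kappa}$ outside a compact subset of $Z_\kappa$, and $|g-G|\le\kappa$ in $\pm Q$;
\item in $Z_\kappa$ we have $g'\le0$, all jumps are positive, and $g$ is not constant between two consecutive jumps.
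\end{itemize}

\begin{prop}[The switch]\label{prop:switch}
There exist $G$ with $G(0^+)>0$, and positive numbers $\kappa$, $T_0$ and $X_0\in(4,1/\kappa)$, such that the following holds for $u=u[g]$.
\begin{enumerate}
\item[(1)] If $g\in\mathcal A_\kappa$, then all jumps in $B_{X_0}$ close head-on before $T_0$, and $u_x(T_0)\ge1/8$ in $B_{X_0}$.
\item[(2)] If $g\in\mathcal B_\kappa$, then the jump at $0$ is open in $[0,T_0]$, and $u_x(T_0)\ge0$ in $B_{X_0}$.
\item[(3)] In both cases $u_x(t,\pm X_0)\ge1/8$ for $t\le T_0$.
\end{enumerate}
\end{prop}

\step{Proof}
By local estimates there is $\tau>0$, independent of $d$ and $G(0^+)$, such that $w(t,\pm2)\le-1/8$ for $t\le\tau$. If $g\in\mathcal A_\kappa$, it follows that $w<0$ in $(0,\tau]\times B_2$, except at open jumps. By Hopf's lemma, all closings in this set are head-on.

\step{The staircase disappears}
We claim that, if $d$ is small, all jumps in $\pm Q$ close before $\tau$. Otherwise we let $d\to0$, with a jump in $Q$ which stays open in $[0,\tau)$. The limit solves (\ref{PM}) on both sides of $x=1$, with Neumann conditions, negative slope, and an affine initial datum. By Hopf's lemma it develops a negative jump. This is impossible, because $u+x/2$ is nondecreasing in $B_2$. We fix $d$ and $G'$ accordingly.

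\step{The staircase lowers the trace}
Let $U$ be the solution of (\ref{PM}) in $x>0$, with datum $G$ and a Neumann condition at $0$. Let $U_n$ be the jump flows, with the same boundary condition, of data obtained by modifying $G$ in $Q$ as in the definition of $\mathcal A_{1/n}$. These are locally bounded in $BV$ and equicontinuous in time with values in $L^2_{\rm loc}$. A subsequence converges to some $\widetilde U$, smoothly outside $[0,\tau]\times\overline Q$.

The bounded functions $Y_n(t,x):=\int_0^x(U-U_n)$ vanish at $x=0$, and tend uniformly to $0$ at $t=0$. Outside the open jumps they solve
$$\partial_tY_n=\varphi'(U_x)-\varphi'(\partial_xU_n)=a_n\,\partial_x^2Y_n,\qquad c\le a_n\le1,$$
and at open jumps they have concave corners. Hence they, and their limit $Y$, obey the comparison principle with smooth strict subsolutions of $y_t=\min\{cy_{xx},y_{xx}\}$. In particular $Y\ge0$. Where $G'>0$ in $Q_0$ we have $Y>0$ for small $t>0$, since $\partial_xU_n\le0$ there. The usual barriers for the strong maximum principle and for Hopf's lemma then give $Y_x(t,0)>0$, namely
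\begin{equation}
\widetilde U(t,0)<U(t,0)\qquad\forall t>0.
\label{lower}
\end{equation}

As $k\to+\infty$, the functions $U_x(k^2t,kx)$ converge to the solution with initial value $1/4$ and boundary value $0$. At $t=1$ the convergence is in $C^1([0,+\infty))$. Thus for large $t$ we have $U_x>0$ for $x>0$, and $U_{xx}(t,0)>0$. In particular $U(\cdot,0)$ attains a minimum.

At time $\tau$ the slope $\widetilde U_x$ changes sign exactly once, because it is nonpositive in $(0,2]$, and in $[2,+\infty)$ the number of sign changes does not increase in time (Sturm's theorem, see~\cite{A}). By the same theorem, it is first nonpositive and then nonnegative until the first time $t^*\in(\tau,+\infty]$ at which $\widetilde U_x\ge0$. By Hopf's lemma, $\widetilde U_t(t,0)=\widetilde U_{xx}(t,0)<0$ for $t\in(0,t^*)$. After $t^*$ the trace is nondecreasing.

Together with (\ref{lower}), this gives a time $t_c\in(\tau,t^*)$ with $\widetilde U(t_c,0)<\min U(\cdot,0)$. We choose the additive constant $G(0^+)$ so that $\widetilde U(t_c,0)=0$. Then $U(t,0)>0$ for every $t\ge0$.

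\step{Stability}
Let $\tilde u$ be the odd extension of $\widetilde U$ up to $t_c$, continued as a solution of (\ref{PM}) on the whole line. There are $\rho\in(0,1)$ and $t_d>t_c$ such that $\tilde u_x\le0$ in $[\tau,t_d]\times B_\rho$, and $\tilde u_x<0$ for $x=\pm\rho$. In particular $\tilde u_x(t,0)<0$ for $t\in(t_c,t_d]$.

Let $u$ and $\hat u$ be two flows whose jumps in the support of a weight $\zeta\ge0$ are positive. Assume that each flow has nonpositive slope at those jumps of the other one. Denoting jump heights by square brackets, we have
\begin{equation}
\begin{split}
\frac12\frac{d}{dt}\int\zeta(u-\hat u)^2={}&-\int\zeta(v-\hat v)(w-\hat w)-\int\zeta'(v-\hat v)(u-\hat u)\\
&+\sum\zeta\left(\hat v\,[u]+v\,[\hat u]\right)\le C\int\frac{\zeta'^2}{\zeta}(u-\hat u)^2.
\end{split}
\label{contr}
\end{equation}
Now let $u_n$ be the flows of any data in $\mathcal A_{\kappa_n}$, with $\kappa_n\to0$. We take as $\zeta$ the function ${\rm sech}\,x$, times the square of a cut-off supported in $B_{1/\kappa_n}$. The cut-off produces errors which tend to $0$.

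In $[0,\tau]$ we compare $u_n$ with the odd extension of $U_n$, and we obtain that $u_n\to\tilde u$. After $\tau$ we compare $u_n$ with $\tilde u$. This is allowed as long as $\partial_xu_n(t,\pm\rho)<0$. By (\ref{contr}) and local estimates, for large $n$ this condition persists up to $t_d$. So all closings in $B_\rho$ up to $t_d$ are head-on. For large $n$ no jump in $B_{\kappa_n}$ is open at $t_d$, because otherwise the flux of $\tilde u$ would vanish at $0$ for $t\in(t_c,t_d)$. After $t_d$, inequality (\ref{contr}) gives convergence on every bounded time interval.

In the same way, as $\kappa\to0$ the flows of data in $\mathcal B_\kappa$ converge to the odd extension of $U$, smoothly up to each side of the origin.

Finally, $\tilde u_x\to1/4$ uniformly as $t\to+\infty$, by the rescaling argument used above. We choose $T_0>t_d$ such that $\tilde u_x(T_0)>1/8$, $U_x(T_0)>0$ for $x>0$, and $U_{xx}(T_0,0)>0$. Then we choose $X_0$ such that $\tilde u_x$ and $U_x$ exceed $1/8$ in $[0,T_0]\times\{X_0\}$, and we take $\kappa$ small.\qed

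\subsection{Construction of the datum}

We prove Theorem~\ref{thm:main}. We modify $G$ outside $B_{1/\kappa}$, keeping it smooth with slope in $[1/5,1/3]$, so that $G(x)=x/4$ for large $|x|$. Let $f_0\in C_c^\infty(\re)$ satisfy $|f_0'|\le1/2$, and $f_0(x)=x/4$ in $B_{2X_1}$. If $X_1$ is large, then
\begin{equation}
\partial_xu[g](t,\pm X_1)\ge1/8\qquad\forall t\in[0,2]
\label{far}
\end{equation}
for every admissible $g$ with $|g'|\le1/2$ and $g=f_0$ outside $(0,1)$.

A \emph{copy} of $G$, with center $x_j$ and scale $\lambda_j$, is the function $x_j/4+\lambda_jG((x-x_j)/\lambda_j)$. It differs from $x/4$ only in an interval of length $O(\lambda_j)$, and by $O(\lambda_j)$. We insert copies in disjoint subintervals of $(0,1)$, with $\lambda_j^2T_0\le1$. We say that a copy is \emph{on} in a datum $g$ if, after undoing the translations and the scaling, $g$ satisfies in $B_{1/\kappa}$ the conditions defining $\mathcal B_\kappa$. It is \emph{off} if the same holds for $\mathcal A_\kappa$.

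Suppose that $g$ contains finitely many copies, each of them on or off. We apply the maximum principle to the slope in $[0,2]\times B_{X_1}$, outside the rectangles $[0,\lambda_j^2T_0]\times B_{\lambda_jX_0}(x_j)$. By Proposition~\ref{prop:switch} and (\ref{far}), the slope is nonnegative there. So the jump of a copy which is on does not decrease after time $\lambda_j^2T_0$, and stays open in $[0,2]$. All other jumps close head-on before time~1. In particular, Theorem~\ref{thm:conv} applies with $T=2$.

\step{The iteration}
We measure convergence through
$${\sf d}(u,\hat u):=\int_0^2\!\!\int_\re e^{-|x|}\min\{|u-\hat u|,1\}\,dx\,dt.$$
Starting from $f_0$ and $\delta_0:=1$, for $k\ge1$ we make the following choices.

First we choose an admissible $g_k$ with $|g_k'|\le1/2$, such that $\|g_k-f_{k-1}\|_\infty$ and all jump heights are at most $\delta_{k-1}/4$. Inside the sets corresponding to $Z_\kappa$, the function $f_{k-1}$ increases only in finitely many \emph{ramps}. These are the intervals in which the jumps of $g_{k-1}$ were smoothed and, if a copy was on in $g_{k-1}$, its two intervals $\pm Q_0$. In the interior of each ramp we replace $f_{k-1}$ by a fine increasing staircase. On each step we add a tiny smooth descent, compensated by the next jump. In this way all existing copies are off. If $k$ is odd, we also insert a new copy in $(0,2^{-k})$, to the left of the previous ones. This copy is on.

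Then, by Theorem~\ref{thm:conv}, we choose $\ep_k<1/k$ such that the corresponding smoothing $f_k$ of $g_k$ satisfies
$${\sf d}(u_{\ep_k}[f_k],u[g_k])\le2^{-k}.$$
We take $\ep_k$ so small that each smoothing interval lies well inside the old ramp, or the set $Z_\kappa$ of the new copy, containing its center, and does not meet the support of $g_k'$. We also require that the $(1/k)$-th powers of the lengths of these intervals add up to less than $1/k$. By monotonicity in the smoothing intervals, $\|f_k-f_{k-1}\|_\infty\le\delta_{k-1}/2$.

Finally, by (\ref{cont}), we choose $\delta_k\le\delta_{k-1}/2$ such that ${\sf d}(u_{\ep_k}[f],u_{\ep_k}[f_k])\le2^{-k}$ whenever $f=f_0$ outside $(0,1)$ and $\|f-f_k\|_\infty\le\delta_k$. If $k$ is odd we also require that $2\delta_k\le\kappa\lambda_k$. This guarantees, at all later steps, the condition $|g-G|\le\kappa$ in $\pm Q$ for the new copy.

\step{The two limits}
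The functions $f_k$ converge uniformly to a continuous function $f$, with $\|f-f_k\|_\infty\le\delta_k$ for $k\ge1$. It has compact support, and it has bounded variation because $f+x/2$ is nondecreasing. In each copy the ramps are nested, and their closures shrink to a set of Hausdorff dimension zero. Outside the union of these sets and the origin, which is compact, $f$ coincides locally with some $g_k$. This proves statement (1).

By construction ${\sf d}(u_{\ep_k}[f],u[g_k])\to0$. The flows $u[g_k]$ are relatively compact in $C^0([0,2];L^2_{\rm loc}(\re))$, because $u[g_k]+x/2$ is nondecreasing in $x$, and the dissipation is bounded. Let $u^A$ be a limit along even indices, and $u^B$ a limit along odd indices. Passing to further subsequences, we obtain statement (2).

For even $k$ there are no jumps after time~1, and slopes are at most $1/2$ in absolute value. Hence $u^A$ is a smooth solution of (\ref{PM}) in $(1,2)\times\re$.

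For odd $k$ there is exactly one jump after time~1, located at $x_k\to0$. Hence, for $t\in(1,2)$, the limit $u^B$ solves (\ref{PM}) in the two half-lines, with Neumann conditions and a nonnegative jump at the origin. Its slope is nonnegative in $B_{X_1}$, and positive at $\pm X_1$ by (\ref{far}). By Hopf's lemma the jump is strictly increasing, and therefore it is positive for every $t\in(1,2)$.\qed

\end{document}
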